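\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}

\title{Meijer G-kernels at the hard edge of random matrices with a variance profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and Stivigny conjectured that the Meijer G-kernels, which describe the smallest singular values of products of Ginibre matrices, are universal. We show that they also occur for a single matrix with independent entries. We allow any fixed pattern of zero blocks that does not force singularity, arbitrary variances of order one in the other blocks, and arbitrary real or circular complex entries with bounded moments. We determine the joint limit law of the smallest singular values in all these cases. It is given by an explicit random operator, which is a sum over the longest paths in a directed graph attached to the pattern. If the longest path is unique and has $M$ vertices, the limit is that of a product of $M$ Ginibre matrices. After adding finitely many rows, every Meijer G-kernel with nonnegative integer parameters is obtained. The main step is a martingale proof that null vectors are isotropic for every bounded doubly stochastic profile with a spectral gap.
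\end{abstract}

\section{Introduction}

\subsection{Meijer G-kernels}

Consider a product of $M$ independent complex Ginibre matrices, the $j$th of size $(n+\nu_j)\times(n+\nu_{j-1})$, where $\nu_0=0$. Its squared singular values form a determinantal process \cite{AIK}. After multiplication by $n$ they converge to the determinantal process with the Meijer G-kernel $K_{\nu_1,\ldots,\nu_M}$, see \cite{KZ} and the appendix. The case $M=1$ is the Bessel process.

Kuijlaars and Stivigny \cite{KS} found the same kernels for products with a truncated unitary factor and for some of Borodin's biorthogonal ensembles. They conjectured that the kernels are universal and should turn up in other models. Further instances include products with inverses \cite{Forrester}, Cauchy matrix chains \cite{BB}, and Muttalib--Borodin ensembles with general potentials \cite{Wang}. All these models are determinantal at finite size, and the proofs depend on this.

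\subsection{Matrices with a variance profile}

Let $X$ be a square matrix with independent centred entries. The matrix $S=(s_{ij})$ of their variances is its \textbf{variance profile}. For constant profiles, Tao and Vu \cite{TV} proved that the smallest singular values have the same limit as in the Gaussian case. Che and Lopatto \cite{CL} reached sparse matrices by Dyson Brownian motion, which puts a Gaussian component in every entry. For profiles with zeros there are lower bounds on the least singular value \cite{RZ,Cook} and local laws \cite{AEKgram}.

Zeros in $S$ can change the scale of the hard edge. Kr\"uger and Renfrew \cite{KR} classified the singularities at the origin of the limiting eigenvalue density, for Hermitian matrices whose profile is constant on $n\times n$ blocks. Applied to the Hermitian dilation of $X$, their theorem says that the singular values of $X/\sqrt n$ have a density of order $x^{-(M-1)/(M+1)}$ near $0$. Here $M$ is the number of vertices of a longest path in a directed graph determined by the zero blocks. This suggests that the least singular value of $X$ has order $n^{-M/2}$, and it raises the question of the local statistics.

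In the bulk, at regular edges and at cusps, local universality for Hermitian matrices with a profile is known under suitable lower bounds on the variances \cite{AEK,AEKS,EKS}. At the singularities of \cite{KR}, the only local result we are aware of is recent work of Ebke and Kr\"uger. As we recall it, that work uses supersymmetry to compute the microscopic one-point density of particular Gaussian block models.

\subsection{Scaling limits at the hard edge}

Our first aim is to find the hard edge limit of $X$ for every block pattern. Theorem~\ref{thm:main} and Corollary~\ref{cor:pattern} confirm the scale $n^{-M/2}$ and give the joint limit law of the smallest singular values. The law depends on the entries only through their field and one explicit weight for each longest path.

Our second aim is to locate the Meijer G-kernels in this family. They occur whenever the longest path is unique (Corollary~\ref{cor:meijer}), and all nonnegative integer parameters can be realized (Corollary~\ref{cor:rows}). For example, let
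\begin{equation}\label{eq:example}
X=\begin{pmatrix}A&B\\0&C\end{pmatrix},
\end{equation}
where the $n\times n$ blocks have independent entries that are uniform on $\{\pm1,\pm i\}$. Then the squared singular values of $nX$ converge to the determinantal process with kernel $K_{0,0}$.

The reduction of an inverse to a few sampled rows, and the comparison of row norms in Section~\ref{sec:rows}, follow Tao and Vu \cite{TV}; see also \cite{NV}. With unequal variances this needs a new input: null vectors must be isotropic with respect to the profile. We prove this in Proposition~\ref{prop:null} by revealing the columns in random order and following their orthogonal complement. The argument is a discrete relative of the method of random characteristics \cite{SW}, but it uses no resolvents.

Our results cover chiral Hermitian matrices, by dilation. We do not treat the non-bipartite Hermitian profiles of \cite{KR}.

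\section{The Hard Edge for a General Profile}

The field $\mathbb F$ is $\mathbb R$ or $\mathbb C$. A Ginibre matrix has independent standard Gaussian entries in $\mathbb F$, with $\E|g|^2=1$. We write $\sigma_1(X)\le\sigma_2(X)\le\cdots$ for the singular values of a matrix, and $\tau_1(T)\ge\tau_2(T)\ge\cdots$ for those of a compact operator. For an $n\times n$ matrix we put $\langle F\rangle=n^{-1}\Tr F$.

We consider a sequence of square matrices $X=(\sqrt{s_{ij}}\,\xi_{ij})$ that satisfy the following conditions, with fixed constants $p$, $L$ and $L_h$.
\begin{itemize}
\item[(A1)] The $\xi_{ij}\in\mathbb F$ are independent, with $\E\xi_{ij}=0$, $\E|\xi_{ij}|^2=1$ and $\E|\xi_{ij}|^h\le L_h$ for all $h$. If $\mathbb F=\mathbb C$, then also $\E\xi_{ij}^2=0$.
\item[(A2)] $X$ is block upper triangular with respect to index sets $I_1,\ldots,I_p$ of sizes $n_\alpha\to\infty$. In each block above the diagonal, the largest variance is at most $L$ times the average variance.
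\item[(A3)] There are $a_i,b_j>0$ such that each matrix $(a_is_{ij}b_j)_{i,j\in I_\alpha}$ is doubly stochastic, has entries at most $L/n_\alpha$, and has second largest singular value at most $1-1/L$. On each $I_\alpha$ the $a_i$ are within a factor $L$ of each other, and so are the $b_j$.
\end{itemize}
Section~\ref{sec:cor} shows that every block pattern that does not force singularity leads to these conditions.

A \textbf{path} is a sequence $\pi=(\alpha_1<\cdots<\alpha_r)$ with $r\ge1$ such that all blocks $(\alpha_k,\alpha_{k+1})$ of $S$ are nonzero. Its weight $\omega(\pi)>0$ is defined by
\begin{equation}\label{eq:weight}
\omega(\pi)^2=\Big(\sum_{j\in I_{\alpha_1}}b_j\Big)\prod_{k=1}^{r-1}w_{\alpha_k\alpha_{k+1}}\Big(\sum_{i\in I_{\alpha_r}}a_i\Big),
\qquad w_{\alpha\alpha'}=\sum_{i\in I_\alpha,\ j\in I_{\alpha'}}a_is_{ij}b_j .
\end{equation}

The limit is built from two ingredients. The first is the Gaussian hard edge. Let $G$ be an $(n+\nu)\times n$ Ginibre matrix and $\lambda_k=1/(\sqrt n\,\sigma_k(G))$. By \cite[Theorem 1]{RR}, the $\lambda_k$ converge jointly in distribution to numbers $\Lambda^{(\nu)}_k\in(0,\infty)$. Delete $r\ge2$ columns of $G$. Interlacing and the mean of an inverse Wishart matrix give $\E\sum_{k>r}\lambda_k^2\le1/(r-1)$. Hence the convergence holds in $\ell^2$. We regard $\Lambda^{(\nu)}$ as a diagonal operator on $\ell^2$ and write $\Lambda=\Lambda^{(0)}$.

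The second ingredient is an infinite Ginibre matrix. If $B$ has independent centred entries, then for deterministic $A,A'$,
\begin{equation}\label{eq:HS}
\E\|ABA'\|_{\HS}^2\le\max_{i,j}\E|B_{ij}|^2\;\|A\|_{\HS}^2\|A'\|_{\HS}^2 .
\end{equation}
Let $\Lambda_\alpha$ be copies of $\Lambda$ and let $G_{\alpha\alpha'}$ be infinite Ginibre matrices, all independent. By \eqref{eq:HS}, applied conditionally on the $\Lambda_\alpha$, the product
\[
T_\pi=\Lambda_{\alpha_1}G_{\alpha_1\alpha_2}\Lambda_{\alpha_2}\cdots G_{\alpha_{r-1}\alpha_r}\Lambda_{\alpha_r}
\]
is a well-defined Hilbert--Schmidt operator. We place it in block $(\alpha_1,\alpha_r)$ of an operator on $(\ell^2)^p$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and let $\Omega=\max_\pi\omega(\pi)$. Pass to a subsequence along which the set of paths is fixed and the limits $t_\pi=\lim\omega(\pi)/\Omega$ exist. Then $X$ is invertible with probability tending to one, and the sequence of singular values of $X^{-1}/\Omega$ converges in distribution in $\ell^2$ to that of
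\[
T=\sum_\pi t_\pi T_\pi .
\]
Almost surely $T$ has infinite rank. In particular $\Omega\,\sigma_k(X)\to1/\tau_k(T)\in(0,\infty)$ in distribution, jointly in $k$.
\end{theorem}

The proof rests on the following description of a single diagonal block, which is established in Section~\ref{sec:block}.

\begin{proposition}\label{prop:block}
Let $Y=(\sqrt{s_{ij}}\,\xi_{ij})$ be an $n\times n$ matrix satisfying (A1). Suppose that $s_{ij}\le L$ and that $S/n$ is doubly stochastic with second largest singular value at most $1-1/L$. Then $Y$ is invertible with probability tending to one. The singular value decomposition
\[
n^{-1/2}Y^{-1}=\sum_k\lambda_kv_ku_k^*,\qquad \lambda_1\ge\lambda_2\ge\cdots,
\]
has the following properties as $n\to\infty$, for fixed $k,l$.
\begin{enumerate}
\item[(a)] $\lambda\to\Lambda$ in distribution in $\ell^2$.
\item[(b)] $\|u_k\|_\infty$ and $\|v_k\|_\infty$ tend to $0$ in probability.
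\item[(c)] $u_k^*Fu_l-\langle F\rangle\delta_{kl}$ and $v_k^*Fv_l-\langle F\rangle\delta_{kl}$ tend to $0$ in probability, uniformly over deterministic diagonal $F$ with $\|F\|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $a,b$ also for the diagonal matrices with entries $a_i,b_j$. The proposition applies to $Y_\alpha=\sqrt{n_\alpha}\,a^{1/2}X_{\alpha\alpha}b^{1/2}$, so $X$ is invertible with probability tending to one. Put
\[
R_\alpha=n_\alpha^{-1/2}Y_\alpha^{-1}=\sum_k\lambda_k^\alpha v_k^\alpha(u_k^\alpha)^*,\qquad
B_{\alpha\alpha'}=-\Big(\frac{n_\alpha n_{\alpha'}}{w_{\alpha\alpha'}}\Big)^{1/2}a^{1/2}X_{\alpha\alpha'}b^{1/2}.
\]
The variances $\tilde s_{ij}$ of the entries of $B_{\alpha\alpha'}$ have average $1$ and are at most $L^3$. Let $\hat a,\hat b$ be $a,b$ divided by their averages on each $I_\alpha$. The finite Neumann series for a block triangular matrix gives
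\begin{equation}\label{eq:expansion}
X^{-1}=\sum_\pi\omega(\pi)\;\hat b^{1/2}R_{\alpha_1}B_{\alpha_1\alpha_2}R_{\alpha_2}\cdots B_{\alpha_{r-1}\alpha_r}R_{\alpha_r}\hat a^{1/2},
\end{equation}
with the term of $\pi$ placed in block $(\alpha_1,\alpha_r)$.

Fix $d$, and keep only the first $d$ terms of each $R_\alpha$. The matrices $B$ along a path are independent of each other and of the $R_\alpha$. So by \eqref{eq:HS}, the error in $X^{-1}/\Omega$ has conditional mean square Hilbert--Schmidt norm at most
\[
C\sum_\alpha\sum_{k>d}(\lambda_k^\alpha)^2\;\prod_{\alpha'}\big(1+\|\lambda^{\alpha'}\|_2^2\big).
\]
By (a), this tends to $0$ in probability if first $n_\alpha\to\infty$ and then $d\to\infty$. The same estimate holds for the truncation $T^{(d)}$ of $T$. The singular value sequence is a $1$-Lipschitz map from the Hilbert--Schmidt norm to $\ell^2$. It therefore suffices to prove convergence for fixed $d$.

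The truncation of $X^{-1}/\Omega$ equals $\mathcal V\widetilde T\mathcal U^*$. Here $\mathcal V$ and $\mathcal U$ have the columns $\hat b^{1/2}v_k^\alpha$ and $\hat a^{1/2}u_k^\alpha$, with $k\le d$ and $\alpha\le p$. The matrix $\widetilde T$ is formed like $T^{(d)}$, with $\omega(\pi)/\Omega$, $\lambda^\alpha$ and
\[
Q_{\alpha\alpha'}=\big[(u_k^\alpha)^*B_{\alpha\alpha'}v_l^{\alpha'}\big]_{k,l\le d}
\]
in place of $t_\pi$, $\Lambda_\alpha$ and $G_{\alpha\alpha'}$. By (c), $\mathcal V^*\mathcal V$ and $\mathcal U^*\mathcal U$ tend to the identity.

Given the diagonal blocks, the $Q_{\alpha\alpha'}$ are independent. The covariance of the entries $(k,l)$ and $(k',l')$ of $Q_{\alpha\alpha'}$ is
\[
\sum_{i,j}\tilde s_{ij}\;\overline{u_k^\alpha(i)}\,u_{k'}^\alpha(i)\;v_l^{\alpha'}(j)\,\overline{v_{l'}^{\alpha'}(j)} .
\]
The vectors $u^\alpha$ and $v^{\alpha'}$ are independent. Apply (c) to $v^{\alpha'}$ conditionally on $u^\alpha$, and then apply it to $u^\alpha$. This shows that the covariance tends to $\delta_{kk'}\delta_{ll'}$. In the complex case the pseudo-covariances vanish. By (b) and Lyapunov's central limit theorem, the conditional law of the $Q_{\alpha\alpha'}$ tends to that of independent Ginibre matrices. Together with (a), this gives $\widetilde T\to T^{(d)}$ in distribution.

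It remains to show that $T$ has infinite rank. Choose $\pi=(\alpha_1,\ldots,\alpha_r)$ with $t_\pi=1$. Consider the upper left $k\times k$ minor of block $(\alpha_1,\alpha_r)$ of $T$. View it as a polynomial in the variables $(G_e)_{ii}$, where $i\le k$ and $e$ is an edge of $\pi$, with all other variables frozen. Only $\pi$ contributes to the term of degree $k(r-1)$. That term is a monomial whose coefficient is a product of entries of the $\Lambda_\alpha$, so it is not zero. Hence the minor is almost surely nonzero.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{$X$ has a fixed block pattern}

Let $Z$ be a fixed $K\times K$ matrix of zeros and ones. Let $X$ satisfy (A1) and consist of $K\times K$ blocks of size $n\times n$. We say that $X$ has \textbf{pattern} $Z$ if
\[
s_{ij}\in[1/L,L]\ \text{ on the blocks where $Z$ is $1$},\qquad s_{ij}=0\ \text{ on the other blocks}.
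\]
No other regularity of the variances is required.

If the permanent of $Z$ vanishes, then $X$ is always singular, by the Frobenius--K\"onig theorem. Otherwise we can permute the rows and columns of $Z$ so that it is block upper triangular with fully indecomposable diagonal blocks \cite[Section 4.2]{BR}. These blocks define the sets $I_\alpha$, and the permutations do not affect singular values. Let $M$ be the largest number of vertices of a path.

\begin{corollary}\label{cor:pattern}
Suppose $X$ has pattern $Z$, with positive permanent. Then for each $k$, both $n^{M/2}\sigma_k(X)$ and its reciprocal are tight. Theorem~\ref{thm:main} applies, and $t_\pi>0$ exactly for the paths with $M$ vertices. If the variances are constant on blocks and do not depend on $n$, the numbers $n^{M/2}\sigma_k(X)$ converge jointly in distribution.
\end{corollary}

\begin{proof}
Condition (A2) is clear, with a larger $L$. Lemma~\ref{lem:scaling} gives (A3) with all $a_i,b_j$ of order $n^{-1/2}$. Then $w_{\alpha\alpha'}\asymp n$ for every edge, and a path with $r$ vertices has $\omega(\pi)\asymp n^{r/2}$. If the variances are constant on blocks, we can take $\sqrt n\,a_i$ and $\sqrt n\,b_j$ constant on blocks and independent of $n$. In that case $\omega(\pi)/n^{r/2}$ is constant.
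\end{proof}

For $M=1$ and a fully indecomposable pattern, this extends the theorem of Tao and Vu to profiles with zero blocks.

\subsection{The longest path is unique}

Take independent $\Lambda^{(\nu_j)}$ and infinite Ginibre matrices $G_j$. Let $\Xi_{\nu_1,\ldots,\nu_M}$ be the sequence of the numbers $\tau_k^{-2}$ for the operator
\begin{equation}\label{eq:chain}
\Lambda^{(\nu_1)}G_1\Lambda^{(\nu_2)}\cdots G_{M-1}\Lambda^{(\nu_M)} .
\end{equation}

\begin{lemma}\label{lem:product}
The sequence $\Xi_{\nu_1,\ldots,\nu_M}$ is the limit in distribution of $n$ times the smallest squared singular values of a product of $M$ independent Ginibre matrices of sizes $(n+\nu_j)\times(n+\nu_{j-1})$. If $\mathbb F=\mathbb C$, it is the determinantal process with kernel $K_{\nu_1,\ldots,\nu_M}$.
\end{lemma}

\begin{proof}
Write the rightmost factor in polar form and absorb the isometry into the next factor. That factor becomes an independent $(n+\nu_2)\times n$ Ginibre matrix, and we can repeat the step. It follows that the reciprocals of the singular values, divided by $\sqrt n$, are distributed as the singular values of
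\[
\lambda^{(1)}(\sqrt n\,U_1)\lambda^{(2)}\cdots(\sqrt n\,U_{M-1})\lambda^{(M)} .
\]
Here all factors are independent, the $U_j$ are Haar distributed, and the diagonal matrices $\lambda^{(j)}$ converge to $\Lambda^{(\nu_j)}$ in $\ell^2$. The matrix $\sqrt n\,U_j$ satisfies \eqref{eq:HS} with constant $1$, and its fixed corners converge to Ginibre matrices. Truncating as in the proof of Theorem~\ref{thm:main} gives the first claim. The second follows from the theorem of Kuijlaars and Zhang quoted in the appendix.
\end{proof}

If one path has a larger order of magnitude than all others, the operator $T$ is \eqref{eq:chain} with all $\nu_j=0$. This gives the following.

\begin{corollary}\label{cor:meijer}
In Corollary~\ref{cor:pattern}, suppose that there is only one path $\pi$ with $M$ vertices. Then $\big(\omega(\pi)^2\sigma_k(X)^2\big)_{k\ge1}$ converges in distribution to $\Xi_{0,\ldots,0}$, with $M$ indices. For complex entries this is the Meijer G-process with kernel $K_{0,\ldots,0}$.
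\end{corollary}

In example \eqref{eq:example} we have $a_i=b_j=n^{-1/2}$ and $\omega(\pi)=n$. For Gaussian entries, the dominant block $-A^{-1}BC^{-1}$ of $X^{-1}$ is the inverse of a product of the type studied in \cite{Forrester}, and the scaling agrees with the one found there.

\begin{remark}
Theorem~\ref{thm:main} also describes the transitions between these classes. If the entries of $B$ in \eqref{eq:example} have variance $t^2/n$, then the singular values of $X^{-1}/\sqrt n$ converge to those of
\[
\begin{pmatrix}\Lambda_1&t\Lambda_1G\Lambda_2\\0&\Lambda_2\end{pmatrix}.
\]
This interpolates between two independent Bessel processes at $t=0$ and, after rescaling, $\Xi_{0,0}$ as $t\to\infty$.
\end{remark}

\subsection{$X$ has additional rows}

Suppose that $X$ has pattern $Z$ and that $(1,2,\ldots,p)$ is a path, so that $M=p$. Let $\omega$ be its weight. Fix integers $0=\nu_0\le\nu_1\le\cdots\le\nu_M$. Form $X'$ by adding $\nu_\alpha-\nu_{\alpha-1}$ rows of type $\alpha$ to $X$, for each $\alpha$. A row of type $\alpha$ vanishes on $I_1,\ldots,I_{\alpha-1}$ and has variances in $[1/L,L]$ elsewhere. All entries of $X'$ satisfy (A1).

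\begin{corollary}\label{cor:rows}
The sequence $\big(\omega^2\sigma_k(X')^2\big)_{k\ge1}$ converges in distribution to $\Xi_{\nu_1,\ldots,\nu_M}$.
\end{corollary}

Since $K_{\nu_1,\ldots,\nu_M}$ is symmetric in its parameters, every kernel of \cite{KZ} is obtained in this way.

\begin{proof}
Let $W$ be the matrix of the added rows, and put $T_\alpha=\Lambda_\alpha G_{\alpha,\alpha+1}\cdots\Lambda_M$. Multiply \eqref{eq:expansion} on the left by a row $W_\rho$ of type $\alpha$. The path $(\alpha,\ldots,M)$ has weight of order $n^{(M-\alpha+1)/2}$, and the other contributing paths are smaller by a factor of order $n^{1/2}$ or more. By Proposition~\ref{prop:block}(b,c), the numbers $W_\rho\hat b^{1/2}v_k^\alpha$ are asymptotically independent Gaussians with a common variance of order one.

The proof of Theorem~\ref{thm:main} therefore applies jointly to $X^{-1}/\omega$ and $H=D^{-1}WX^{-1}$, for a deterministic diagonal $D$ whose entries tend to infinity. In the frames $\mathcal U,\mathcal V$ the limits are $T_1$ and the rows $h_\rho T_{\alpha(\rho)}$. Here $\alpha(\rho)$ is the type of row $\rho$, and the $h_\rho$ are independent standard Gaussian rows. The limiting rows are almost surely linearly independent, because each $T_\alpha$ has infinite rank. We have
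\[
(X'^*X')^{-1}=X^{-1}\big[I-H^*(D^{-2}+HH^*)^{-1}H\big](X^{-1})^* .
\]
Hence the numbers $1/(\omega\sigma_k(X'))$ converge to the singular values of $T_1$ restricted to the subspace
\[
\{z:\ h_\rho T_{\alpha(\rho)}z=0\ \text{ for all }\rho\}.
\]

Apply this first with $M=1$ and Gaussian entries. It shows that $\Lambda$, restricted by $\nu$ constraints $h\Lambda z=0$, has the singular values $\Lambda^{(\nu)}$.

For general $M$, let $\mathcal K$ be the subspace on which $h_\rho\Lambda_1$ vanishes for all rows of type $1$. Write $\Lambda_1|_{\mathcal K}=U\Lambda^{(\nu_1)}V^*$, where $U$ is an isometry and $V$ is an isometry onto $\mathcal K$. Let the $\nu_1$ columns of $V_\perp$ be an orthonormal basis of $\mathcal K^\perp$. The constraints of type $1$ say that $V_\perp^*G_{12}T_2z=0$, and under them
\[
T_1z=U\Lambda^{(\nu_1)}(V^*G_{12})T_2z .
\]
The matrices $V^*G_{12}$ and $V_\perp^*G_{12}$ are Ginibre. They are independent of each other and of $\Lambda^{(\nu_1)}$. So we have split off the factor $\Lambda^{(\nu_1)}$, and $T_2$ now carries $\nu_1+(\nu_2-\nu_1)=\nu_2$ Gaussian constraints. Repeat the argument, absorbing each new isometry $U$ into the Ginibre matrix on its left. The result is \eqref{eq:chain}.
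\end{proof}

\section{Null Vectors and the Inverse of a Single Block}\label{sec:block}

In this section $Y$ is as in Proposition~\ref{prop:block}. Its $k$th column $y_k$ has covariance $\Sigma_k=\diag(s_k)$, where $s_k$ is the $k$th column of $S$. With $g=1/L$ we have
\begin{equation}\label{eq:gap}
\langle\Sigma_k\rangle=1,\qquad \frac1n\sum_k\Sigma_k=I,\qquad
\frac1n\sum_k(s_k^T\phi)^2\le(1-g)\,n\|\phi\|^2\ \ \text{ if }\sum_i\phi_i=0 .
\end{equation}
The matrix $Y^*$ satisfies the same hypotheses as $Y$. We use the moment bound for quadratic forms \cite[Lemma B.26]{BS}: for deterministic $A$ and $h\ge2$,
\begin{equation}\label{eq:quad}
\E\,|y_k^*Ay_k-\Tr A\Sigma_k|^h\le C_h\|A\|_{\HS}^h .
\end{equation}
An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. Constants depend only on $L$, the $L_h$ and the exponents $h,D$.

\subsection{Isotropy of null vectors}

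\begin{proposition}\label{prop:null}
Let $\gamma=g/8$ and $1\le d\le n^\gamma$. Let $J$ be a uniformly random set of $d$ indices, independent of $Y$. Let $F$ be a deterministic real diagonal matrix with $\|F\|\le1$. Then w.o.p.\ every unit vector $v$ orthogonal to all $y_k$ with $k\notin J$ satisfies
\[
\|v\|_\infty^2\le2n^{\gamma-1},\qquad |v^*Fv-\langle F\rangle|\le n^{-\gamma/5}.
\]
For fixed $d$, the same holds for every deterministic $J$ of size $d$.
\end{proposition}

\begin{proof}
The last claim follows from the first, since a given $J$ has probability at least $n^{-d}$. Put $\kappa=g/2$, $\varepsilon=1/100$ and $m_0=\lfloor n^\gamma\rfloor$.

\emph{Step 1: the process.}
Reveal the columns in a uniformly random order. Let $J_m$ be the set of unrevealed indices when $m$ remain, so that we may take $J=J_d$. Start with $\Pi_n=I$. If $y$ is the column revealed when $m$ remain, put
\[
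\Pi_{m-1}=\Pi_m-ee^*,\qquad e=\Pi_my/\|\Pi_my\| .
\]
If $\Pi_my=0$, take for $e$ any unit vector in the range of $\Pi_m$. As long as this has not happened, $\Pi_m$ is the projection onto the orthogonal complement of the revealed columns. Given the past, the next index is uniform in $J_m$, and the columns indexed by $J_m$ are independent of the past.

Let $\mathcal F$ consist of $F$ and the $n$ matrices $\Sigma_k/L$. For $\Phi\in\mathcal F$ define
\[
c_m(\Phi)=\frac{\Tr\Pi_m\Phi}{m},\qquad N_m(\Phi)=\Pi_m\big(\Phi-c_m(\Phi)\big)\Pi_m,\qquad q_m(\Phi)=\|N_m(\Phi)\|_{\HS}^2 .
\]
Thus $\Tr N_m=0$, and $q_m$ measures how far $\Phi$ is from a scalar on the range of $\Pi_m$. Also put
\[
r_m(i)=\frac nm(\Pi_m)_{ii},\qquad z_m(\Phi)=\frac{q_m(\Phi)}{m(m/n)^\kappa},\qquad \Delta_m=\max_k|c_m(\Sigma_k)-1| .
\]
Initially $r_n=1$, $z_n\le1$ and $\Delta_n=0$.

We call the state at time $m$ good if
\begin{equation}\label{eq:good1}
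\max_i|r_m(i)-1|\le m^{-1/4},\qquad \max_{\Phi\in\mathcal F}z_m(\Phi)\le2,
\end{equation}
and
\begin{equation}\label{eq:good2}
\Big\|\avg_{k\in J_m}\Sigma_k-I\Big\|\le m^{-1/2+\varepsilon},\qquad
\Big\|\avg_{k\in J_m}s_ks_k^T-\frac1nSS^T\Big\|\le n\,m^{-1/2+\varepsilon}.
\end{equation}
The bounds \eqref{eq:good2} hold w.o.p.\ for all $m\ge m_0$. This follows from Hoeffding's inequality for sampling without replacement \cite{Hoeffding}. We apply it to each diagonal entry for the first bound, and in its Hilbert space form for the second, using $\|s_ks_k^T\|_{\HS}\le L^2n$. We shall prove that \eqref{eq:good1} persists down to $m_0$.

\emph{Step 2: one step from a good state.}
Let $m>m_0$. In this step expectations are conditional on the past, and we drop the index $m$ from $\Pi,N,q$. By \eqref{eq:good1}, $\Delta_m\le m^{-1/4}$. Put $\delta_m=\Delta_m+m^{-1/2+\varepsilon}$. Then \eqref{eq:quad} gives
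\begin{equation}\label{eq:norm}
\|\Pi y\|^2=m\big(1+O(\delta_m)\big)\qquad\text{w.o.p.}
\end{equation}

Let $A=\Pi A\Pi$ be Hermitian and determined by the past, with trace norm $\|A\|_1$. By \eqref{eq:good2},
\[
\E\,y^*Ay=\Tr A+O(m^{-1/2+\varepsilon}\|A\|_1).
\]
Also $\E|y^*Ay|\le L\|A\|_1$. Together with \eqref{eq:quad} and \eqref{eq:norm}, this yields
\begin{equation}\label{eq:linear}
\E\,e^*Ae=\frac{\Tr A+O(\delta_m\|A\|_1)}{m},\qquad |e^*Ae|\le m^{-1+2\varepsilon}\|A\|_1\quad\text{w.o.p.}
\end{equation}
We apply this three times.

First, $c_{m-1}-c_m=-e^*Ne/(m-1)$. We have $\Tr N=0$, $\|N\|\le2$ and $\|N\|_1\le\sqrt{mq}\le2m(m/n)^{\kappa/2}$. Hence
\begin{equation}\label{eq:incc}
|\E(c_{m-1}-c_m)|\le C(m/n)^{\kappa/2}\,\delta_m/m,\qquad |c_{m-1}-c_m|\le C/m .
\end{equation}

Second, $r_{m-1}(i)-r_m(i)=\frac{n}{m-1}\big(\Pi_{ii}/m-|e(i)|^2\big)$. Let $A$ be the outer product of the $i$th column of $\Pi$ with itself. Then $e^*Ae=|e(i)|^2$ and $\Tr A=\|A\|_1=\Pi_{ii}$. Hence
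\begin{equation}\label{eq:incr}
|\E(r_{m-1}-r_m)|\le C\delta_m/m,\qquad |r_{m-1}-r_m|\le Cm^{-1+2\varepsilon}\quad\text{w.o.p.}
\end{equation}

Third, $c_{m-1}$ is the scalar that minimizes the Hilbert--Schmidt norm defining $q_{m-1}$. Therefore
\[
q_{m-1}\le\tilde q:=\|\Pi_{m-1}N\Pi_{m-1}\|_{\HS}^2=q-2e^*N^2e+(e^*Ne)^2 .
\]
By \eqref{eq:linear}, $\E\,e^*N^2e=(1+o(1))q/m$. Since $(e^*Ne)^2\le e^*N^2e$, we also have $|\tilde q-q|\le3m^{-1+2\varepsilon}q$ w.o.p.

The spectral gap enters through the last term of $\tilde q$. Let $\phi_i=N_{ii}$. Then $\sum_i\phi_i=0$ and $\Tr N\Sigma_k=s_k^T\phi$. Since $N=\Pi N$, the Cauchy--Schwarz inequality gives $\phi_i^2\le\Pi_{ii}(N^2)_{ii}$. So by \eqref{eq:good1},
\[
\|\phi\|^2\le(1+o(1))\,\frac mn\,q .
\]
Now \eqref{eq:gap} and \eqref{eq:good2} give
\[
\avg_{k\in J_m}(\Tr N\Sigma_k)^2\le(1-g+o(1))\,n\|\phi\|^2\le(1-g+o(1))\,mq .
\]
By \eqref{eq:quad}, $\E(y^*Ny)^2$ exceeds this average by at most $Cq$. Dividing by the square of \eqref{eq:norm}, we find $\E(e^*Ne)^2\le(1-g+o(1))q/m$. Altogether,
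\[
\E\tilde q\le q\Big(1-\frac{1+g-o(1)}{m}\Big).
\]
Because $\kappa<g$, it follows for large $n$ that
\begin{equation}\label{eq:incz}
z_{m-1}-z_m\le\zeta_m,\qquad \E\zeta_m\le0,\qquad |\zeta_m|\le Cm^{-1+2\varepsilon}\quad\text{w.o.p.},
\end{equation}
where $\zeta_m=\tilde q\,n^\kappa/(m-1)^{1+\kappa}-z_m$.

\emph{Step 3: summation.}
Stop the process at the first state that is not good, or at $m_0$. The increments in \eqref{eq:incc}, \eqref{eq:incr} and \eqref{eq:incz} are deterministically bounded by a power of $n$. Truncating them at $Cm^{-1+2\varepsilon}$ thus changes their conditional means by $O(n^{-D})$, and w.o.p.\ changes none of their values. By Azuma's inequality, the sum of the centred increments from time $n$ down to time $m$ is at most $m^{-1/2+3\varepsilon}$ in absolute value. This holds w.o.p.\ simultaneously for all $m\ge m_0$, all $i$ and all $\Phi\in\mathcal F$.

Up to and including the stopping time, \eqref{eq:incc} then gives
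\[
\Delta_m\le Cm^{-1/2+3\varepsilon}+C\sum_{j>m}\frac{(j/n)^{\kappa/2}}{j}\,\Delta_j .
\]
The coefficients $(j/n)^{\kappa/2}/j$ have a bounded sum over $j\le n$. So Gr\"onwall's lemma gives $\Delta_m\le Cm^{-1/2+3\varepsilon}$. Inserting this into \eqref{eq:incr} gives $|r_m(i)-1|\le Cm^{-1/2+3\varepsilon}$. Finally, \eqref{eq:incz} gives $z_m\le1+o(1)$. These bounds are stronger than \eqref{eq:good1}. Hence w.o.p.\ all states down to $m_0$ are good, and by \eqref{eq:norm} the case $\Pi_my=0$ does not occur.

A vector $v$ as in the statement then lies in the range of $\Pi_{m_0}$. Thus $|v(i)|^2\le(\Pi_{m_0})_{ii}\le2m_0/n$, and
\[
|v^*Fv-\langle F\rangle|\le\sqrt{q_{m_0}(F)}+|c_{m_0}(F)-\langle F\rangle|\le\sqrt{2m_0^{1+\kappa}n^{-\kappa}}+m_0^{-1/4}.
\]
Since $\kappa=4\gamma\le1/2$, this is at most $n^{-\gamma/5}$ for large $n$.
\end{proof}

\subsection{Rows of the inverse}\label{sec:rows}

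For a set $J$ of $d$ indices, let $V$ be an $n\times d$ matrix with orthonormal columns, orthogonal to all $y_k$ with $k\notin J$. We choose $V$ as a measurable function of those columns. Let $A_J$ be the $d\times d$ matrix with columns $V^*y_k$, $k\in J$.

For fixed $d$, Proposition~\ref{prop:null} shows that $V^*\Sigma_kV\to I$ and that the entries of $V$ tend to $0$ uniformly. By Lyapunov's theorem,
\begin{equation}\label{eq:clt}
A_J\text{ converges in distribution to a $d\times d$ Ginibre matrix, uniformly in $J$.}
\end{equation}
If $Y$ is invertible, write $R=Y^{-1}$, and let $R_J$ be the submatrix formed by the rows $R_j$ with $j\in J$. These rows annihilate the columns of $Y$ outside $J$, so
\begin{equation}\label{eq:proj}
A_JR_J=V^* .
\end{equation}

\begin{lemma}\label{lem:rows}
The matrix $Y$ is invertible with probability tending to one. For each $h\ge1$, the average $n^{-1}\sum_j\|R_j\|^h$ is tight.
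\end{lemma}

\begin{proof}
For $J=\{j\}$ we have $A_J=v^*y_j$, where w.o.p.\ $v^*\Sigma_jv\ge1/2$ and $\|v\|_\infty^2\le2n^{\gamma-1}$. The Berry--Esseen theorem, applied to the real or the imaginary part, gives $\PP(A_{\{j\}}=0)\le Cn^{(\gamma-1)/2}$.

Suppose $Yx=0$ with $x\neq0$. By Proposition~\ref{prop:null} for $Y^*$, w.o.p.\ any such $x$ has at least $n^{1-\gamma}/2$ nonzero coordinates. If $x(j)\ne0$, then $y_j$ is in the span of the other columns, so $A_{\{j\}}=0$. By Markov's inequality, $Y$ is singular with probability $O(n^{(3\gamma-1)/2})=o(1)$. From now on all events are intersected with the event that $Y$ is invertible.

Put $\rho_j=\|R_j\|$ and $\mu=n^{-1}\sum_j\rho_j$. Let $J$ be a uniformly random set of $d\le n^\gamma$ indices, and let $j$ be uniform in $J$. By Proposition~\ref{prop:null} and \eqref{eq:quad}, the event
\[
d/2\le\|V^*y_k\|^2\le2d\quad\text{for all }k\in J
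\]
fails with probability $O(d^{-h})$, for every $h$. Identity \eqref{eq:proj} reads $\sum_{k\in J}(V^*y_k)R_k=V^*$. So on this event
\[
\rho_j\le2+2\sum_{k\in J\setminus\{j\}}\rho_k .
\]
Given $Y$ and $j$, the sum on the right is at most $2d\mu$ with probability at least $1/2$. It follows that
\[
\PP\big(\rho_j>4d(1+\mu)\big)=O(d^{-h}),\qquad 1\le d\le n^\gamma .
\]
Since $h$ is arbitrary and always $\rho_j\le n\mu$, each of the averages
\[
\Theta_h=\frac1n\sum_j\Big(\frac{\rho_j}{1+\mu}\Big)^h
\]
has bounded expectation.

It remains to show that $\mu$ is tight. If $\mu\ge2t\ge1$, the Paley--Zygmund inequality shows that a fraction at least $1/(16\Theta_2)$ of the $\rho_j$ exceed $t$. On the other hand $\rho_j=1/|A_{\{j\}}|$. So by \eqref{eq:clt}, the expected fraction tends to $0$ if first $n\to\infty$ and then $t\to\infty$. Hence $\mu$ is tight.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}

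(a) The numbers $\lambda_k^2$ are the eigenvalues of $H=n^{-1}\sum_jR_j^*R_j$. Sample $d$ independent uniform indices, and let $H_d$ be the average of $R_j^*R_j$ over the sample. Given $Y$, the expectations of $\|H-H_d\|_{\HS}^2$ and of $|\Tr H-\Tr H_d|^2$ are both at most
\[
\frac1d\cdot\frac1n\sum_j\|R_j\|^4 .
\]
By Lemma~\ref{lem:rows}, both errors tend to $0$ in probability if first $n\to\infty$ and then $d\to\infty$.

With probability tending to one, the sample is a set $J$ of $d$ distinct indices. By \eqref{eq:proj}, the nonzero eigenvalues of $H_d$ are then those of $(dA_J^*A_J)^{-1}$. Let $n\to\infty$ using \eqref{eq:clt}, and then let $d\to\infty$ using the definition of $\Lambda$. We obtain that the $\lambda_k$ and $\|\lambda\|_2$ converge jointly in distribution to the $\Lambda_k$ and $\|\Lambda\|_2$. This is convergence in $\ell^2$. In particular, $1/\lambda_k$ is tight for every $k$.

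(b) We have $\lambda_k^2|v_k(j)|^2\le\|R_j\|^2/n$. By Lemma~\ref{lem:rows} with $h=4$, the maximum over $j$ of the right side tends to $0$ in probability. This proves the claim for $v_k$. Replacing $Y$ by $Y^*$ gives it for $u_k$.

(c) We may assume that $F$ is real. Put $\Gamma=R(F-\langle F\rangle)R^*$. For $J=\{j,j'\}$, identity \eqref{eq:proj} shows that the $J\times J$ submatrix of $\Gamma$ is
\[
A_J^{-1}\big(V^*FV-\langle F\rangle\big)(A_J^{-1})^* .
\]
By Proposition~\ref{prop:null} and \eqref{eq:clt}, $\Gamma_{jj'}\to0$ in probability, uniformly in $j$, $j'$ and $F$. For $t\ge1$ we have
\[
|\Gamma_{jj'}|^2\le t\min(1,|\Gamma_{jj'}|^2)+16\,t^{-1}\|R_j\|^4\|R_{j'}\|^4 .
\]
Average over $j,j'$, use Lemma~\ref{lem:rows}, and let $n\to\infty$ and then $t\to\infty$. This gives
\[
\sum_{k,l}\lambda_k^2\lambda_l^2\,\big|u_k^*Fu_l-\langle F\rangle\delta_{kl}\big|^2=n^{-2}\|\Gamma\|_{\HS}^2\to0
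\]
in probability. Since $1/\lambda_k$ and $1/\lambda_l$ are tight, the claim follows for the $u_k$. Replacing $Y$ by $Y^*$ gives it for the $v_k$. \qed

\appendix
\section{The Meijer G-kernel and Matrix Scaling}

With $\nu_0=0$, the Meijer G-kernel is
\[
K_{\nu_1,\ldots,\nu_M}(x,y)=\int_0^1
G^{1,0}_{0,M+1}\Big(\begin{matrix}-\\-\nu_0,\ldots,-\nu_M\end{matrix}\,\Big|\,ux\Big)\,
G^{M,0}_{0,M+1}\Big(\begin{matrix}-\\\nu_1,\ldots,\nu_M,\nu_0\end{matrix}\,\Big|\,uy\Big)\,du .
\]
Let $K_n$ be the correlation kernel of the squared singular values of the complex Ginibre product in Section 1.1. Theorem 5.3 of \cite{KZ} states that $n^{-1}K_n(x/n,y/n)\to K_{\nu_1,\ldots,\nu_M}(x,y)$, uniformly on compact subsets of $(0,\infty)^2$. This implies convergence of the point processes on $(0,\infty)$.

A $k\times k$ zero-one matrix is fully indecomposable if each of its ones lies on a positive diagonal and its bipartite graph is connected \cite[Section 4.2]{BR}. The next lemma is of a standard type, and we include the short proof.

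\begin{lemma}\label{lem:scaling}
Let $S$ be a variance profile with a fully indecomposable $k\times k$ pattern and blocks of size $n$. There are $a_i,b_j\asymp n^{-1/2}$ such that $P=(a_is_{ij}b_j)$ is doubly stochastic and has second largest singular value at most $1-c$. The constants depend only on $k$ and $L$.
\end{lemma}

\begin{proof}
Positive $a_i,b_j$ that make $P$ doubly stochastic exist by \cite{SK}. Since $1/a_i=\sum_js_{ij}b_j$, the $a_i$ vary by at most a factor $L^2$ within a row block. The same holds for the $b_j$. Choose representatives $a_{(u)},b_{(v)}$ for $1\le u,v\le k$.

The block sums of $P$, divided by $n$, form a doubly stochastic $k\times k$ matrix. Its entries on the pattern are comparable to $n\,a_{(u)}b_{(v)}$, so these numbers are bounded above. By Birkhoff's theorem they are bounded below along some positive diagonal. Their product along a diagonal does not depend on the diagonal, and every one of the pattern lies on a positive diagonal. Hence $n\,a_{(u)}b_{(v)}\asymp1$ on the whole pattern. By connectedness all $a_i$ are comparable, and so are all $b_j$. After multiplying $a$ and dividing $b$ by a constant, both are of order $n^{-1/2}$.

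Finally, the entries of $P$ on the pattern are at least $c'/n$. By connectedness, all entries of the doubly stochastic matrix $(PP^T)^k$ are at least $c''/n$. This gives the spectral gap.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Universality for general Wigner-type matrices, Probab. Theory Related Fields 169 (2017).
\bibitem{AIK} G. Akemann, J. R. Ipsen and M. Kieburg, Products of rectangular random matrices: singular values and progressive scattering, Phys. Rev. E 88 (2013).
\bibitem{AEKgram} J. Alt, L. Erd\H{o}s and T. Kr\"uger, Local law for random Gram matrices, Electron. J. Probab. 22 (2017).
\bibitem{AEKS} J. Alt, L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Correlated random matrices: band rigidity and edge universality, Ann. Probab. 48 (2020).
\bibitem{BS} Z. Bai and J. W. Silverstein, Spectral Analysis of Large Dimensional Random Matrices, 2nd ed., Springer, 2010.
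\bibitem{BB} M. Bertola and T. Bothner, Universality conjecture and results for a model of several coupled positive-definite matrices, Comm. Math. Phys. 337 (2015).
\bibitem{BR} R. A. Brualdi and H. J. Ryser, Combinatorial Matrix Theory, Cambridge University Press, 1991.
\bibitem{CL} Z. Che and P. Lopatto, Universality of the least singular value for sparse random matrices, Electron. J. Probab. 24 (2019).
\bibitem{Cook} N. Cook, Lower bounds for the smallest singular value of structured random matrices, Ann. Probab. 46 (2018).
\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Cusp universality for random matrices I, Comm. Math. Phys. 378 (2020).
\bibitem{Forrester} P. J. Forrester, Eigenvalue statistics for product complex Wishart matrices, J. Phys. A 47 (2014).
\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963).
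\bibitem{KR} T. Kr\"uger and D. Renfrew, Singularity degree of structured random matrices, arXiv:2108.08811.
\bibitem{KS} A. B. J. Kuijlaars and D. Stivigny, Singular values of products of random matrices and polynomial ensembles, Random Matrices Theory Appl. 3 (2014).
\bibitem{KZ} A. B. J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, Comm. Math. Phys. 332 (2014).
\bibitem{NV} H. H. Nguyen and V. Vu, Normal vector of a random hyperplane, Int. Math. Res. Not. (2018).
\bibitem{RR} J. A. Ram\'irez and B. Rider, Diffusion at the random matrix hard edge, Comm. Math. Phys. 288 (2009).
\bibitem{RZ} M. Rudelson and O. Zeitouni, Singular values of Gaussian matrices and permanent estimators, Random Structures Algorithms 48 (2016).
\bibitem{SK} R. Sinkhorn and P. Knopp, Concerning nonnegative matrices and doubly stochastic matrices, Pacific J. Math. 21 (1967).
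\bibitem{SW} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019).
\bibitem{TV} T. Tao and V. Vu, Random matrices: the distribution of the smallest singular values, Geom. Funct. Anal. 20 (2010).
\bibitem{Wang} D. Wang, Hard edge universality of Muttalib--Borodin ensembles with real parameter $\theta$, preprint.
\end{thebibliography}

\end{document}
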